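\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Bn}{\mathcal B_n}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{\bf Fibre-preserving automorphisms of Artin groups\\ of type $B$ and $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Artin groups $A(B_n)$, $n\ge3$, and $A(D_n)$, $n\ge4$, map onto the $n$-string braid
group with free kernel $F$. Crisp and Paris determined the automorphisms which preserve $F$:
modulo inner automorphisms they form a group of order $2$, except in type $D_n$ with $n$ even,
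where they form a Klein four-group. We give a short proof of this theorem. Like the original,
it starts from the known automorphisms of the braid group. The rest is an elementary argument
with cyclically reduced words, uniform in $n$.
\end{abstract}

\section{Introduction}\label{intro}

The \emph{braid group} $\Bn$ has generators $\al_1,\dots,\al_{n-1}$, subject to the
\emph{braid relations}
\[
\al_i\al_{i+1}\al_i=\al_{i+1}\al_i\al_{i+1},\qquad
\al_i\al_j=\al_j\al_i\quad\text{for }|i-j|\ge2 .
\]
The \emph{Artin group} $A(B_n)$ has generators $\be_1,\dots,\be_n$. Its relations are the
braid relations on the sequence $\be_2,\dots,\be_n$, together with
$\be_1\be_2\be_1\be_2=\be_2\be_1\be_2\be_1$ and $\be_1\be_i=\be_i\be_1$ for $i\ge3$.
The \emph{Artin group} $A(D_n)$ has generators $\de_1,\dots,\de_n$. Its relations are the
braid relations on each of the sequences $\de_1,\de_3,\dots,\de_n$ and
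$\de_2,\de_3,\dots,\de_n$, together with $\de_1\de_2=\de_2\de_1$. Throughout, $n\ge3$ in
type $B$ and $n\ge4$ in type $D$.

Let $A$ be one of these two groups. Setting $\be_1=1$, or $\de_1=\de_2$, gives an epimorphism
$A\to\Bn$ whose kernel $F$, the \emph{fibre}, is free. Write $\Aut(A,F)$ for the group of
automorphisms $\varphi$ of $A$ with $\varphi(F)=F$, and $\Out(A,F)$ for its quotient by
$\Inn(A)$.

Dyer and Grossman \cite{DG} proved that $\Out(\Bn)$ is the group $C_2$ of order $2$. Building
on this, Crisp and Paris \cite[Theorems 4.2 and 4.9]{CP} computed $\Aut(A,F)$. The full
automorphism groups were found later. Charney and Crisp \cite{ChCr} treated type $B_n$ using
the rigidity theorems of Ivanov and Korkmaz, Soroko \cite{Sor} treated $D_4$, and Castel and
Paris \cite{CaPa} treated $D_n$, $n\ge6$, using Castel's classification of homomorphisms from
braid groups to mapping class groups. In the last case, $D_5$, Paris and Soroko \cite{PS}
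recently showed that $F$ is characteristic and concluded by quoting the theorem of Crisp and
Paris.

The purpose of this paper is to give a simpler proof of that theorem. We show that
$\Out(A(B_n),F)\cong C_2$ (see Theorem \ref{thmB}), and that $\Out(A(D_n),F)$ is
$C_2\times C_2$ for even $n$ and $C_2$ for odd $n$ (see Theorem \ref{thmD}), with an explicit
splitting in each case.

The proof in \cite{CP} reduces the problem to automorphisms of $F$ which commute exactly with
the braid action. In type $D$ these are found through a study of fixed subgroups, with
different arguments for even and odd $n$ and further arguments for $n=4$ and $n=5$. We work
instead with conjugacy classes from start to finish. In type $D$, one inequality between
lengths of words shows that each element of a suitable basis of $F$ is sent to a conjugate of
itself or of its inverse. In type $B$ the same conclusion comes from exponent sums. A single
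lemma then shows, for both types, that the conjugating elements can be taken equal. We need
neither the fixed subgroups, nor the faithfulness of the braid actions, nor Artin's
characterisation of braid automorphisms, nor the determination of the centres of the Artin
groups. The one substantial result we quote is $\Out(\Bn)\cong C_2$, which is used exactly as
in the first step of the original proof.

Section \ref{semi} recalls, with proofs, the known decompositions $A=F\rtimes\Bn$. The theorem
is proved in Section \ref{autos}.

\section{The two semidirect products}\label{semi}

In a semidirect product $F\rtimes\Bn$ we write $\ga(w)=\ga w\ga^{-1}$ for $\ga\in\Bn$ and
$w\in F$. The two propositions below are Propositions 2.1 and 2.3 of \cite{CP}. The second goes
back to Perron and Vannier \cite{PV}; for the passage from type $B$ to type $D$ by which we
derive it, see Allcock \cite{All} and Bacardit and Dicks \cite[Section 9]{BD}.

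\subsection{Type $B_n$}

Let $F_n$ be free on $u_1,\dots,u_n$. Artin's action \cite{Ar} of $\Bn$ on $F_n$ is
determined by
\[
\text{(a) }\al_i(u_i)=u_{i+1},\qquad
\text{(b) }\al_i(u_j)=u_j\ \ (j\ne i,i+1),\qquad
\text{(c) }\al_i(u_iu_{i+1})=u_iu_{i+1}.
\]
Thus $\al_i(u_{i+1})=u_{i+1}^{-1}u_iu_{i+1}$. For $i<j$, put
$\ga_{ij}=(\al_{i-1}\cdots\al_1)(\al_{j-1}\cdots\al_2)$, empty products being trivial. By (a)
and (b),
\begin{equation}\label{trans}
\ga_{ij}(u_1)=u_i,\qquad \ga_{ij}(u_2)=u_j .
\end{equation}

\begin{prop}\label{semiB}
There is an isomorphism $A(B_n)\cong F_n\rtimes\Bn$ with $\be_1\mapsto u_1$ and
$\be_{i+1}\mapsto\al_i$. It identifies the fibre with $F_n$.
\end{prop}

\begin{proof}
The semidirect product is presented by the braid relations together with (a), (b), (c). The
relations (a) merely define $u_j=\ga u_1\ga^{-1}$, where $\ga=\al_{j-1}\cdots\al_1$. Then (b)
for $j=1$ and (c) for $i=1$ are the defining relations of $A(B_n)$ which involve $\be_1$. We
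check that the others follow. With $\ga$ as above, the braid relations show that
$\ga^{-1}\al_i\ga$ equals $\al_i$ if $i>j$ and $\al_{i+1}$ if $i<j-1$. In both cases it
commutes with $u_1$, which gives (b). Conjugation by $\al_{i-1}\al_i$ now carries
$\al_{i-1},u_{i-1},u_i$ to $\al_i,u_i,u_{i+1}$, which gives (c) by induction on $i$.
\end{proof}

\subsection{Type $D_n$}

Let $K=\gen{x_1,\dots,x_n\mid x_1^2=\dots=x_n^2=1}$. Artin's action descends to $K$ under
$u_i\mapsto x_i$. Put $v_j=x_1x_{j+1}$ for $1\le j\le n-1$. On the generators
$x_1,v_1,\dots,v_{n-1}$ the relations of $K$ read $x_1^2=1$ and $x_1v_jx_1=v_j^{-1}$. Hence
the subgroup $F_{n-1}$ of words of even length in the $x_i$ is free on $v_1,\dots,v_{n-1}$.
It is invariant under $\Bn$, and
\begin{equation}\label{twist}
\al_1(v_1)=v_1,\qquad \al_1(v_j)=x_2x_{j+1}=v_1^{-1}v_j\quad(j\ge2).
\end{equation}
Let $\tau$ be the \emph{graph automorphism} of $A(D_n)$, which exchanges $\de_1$ with $\de_2$
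and fixes the other generators.

\begin{prop}\label{semiD}
There is an isomorphism $A(D_n)\cong F_{n-1}\rtimes\Bn$ with $\de_1\mapsto x_1\al_1x_1$ and
$\de_{i+1}\mapsto\al_i$. It identifies the fibre with $F_{n-1}$, and $\tau$ with conjugation
by $x_1$ inside $K\rtimes\Bn$.
\end{prop}

\begin{proof}
In the obvious presentation of $A(D_n)\rtimes\gen\tau$, eliminate $\de_1=\tau\de_2\tau$. The
braid relations on $\de_1,\de_3,\dots,\de_n$ are redundant, being conjugates by $\tau$ of
those on $\de_2,\de_3,\dots,\de_n$, and $\de_1\de_2=\de_2\de_1$ becomes
$\tau\de_2\tau\de_2=\de_2\tau\de_2\tau$. What remains is the presentation of $A(B_n)$, with
$\tau$ in the role of $\be_1$, and the extra relation $\be_1^2=1$. By Proposition
\ref{semiB} this group is $K\rtimes\Bn$, with $\tau=x_1$. Its subgroup $A(D_n)$ is the kernel
of the map onto $C_2$ which kills $\Bn$ but not $x_1$, and that kernel is
$F_{n-1}\rtimes\Bn$.
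\end{proof}

\section{Fibre-preserving automorphisms}\label{autos}

The symbol $\sim$ always denotes conjugacy in the free group under discussion. Recall that a
conjugacy class contains a cyclically reduced word, unique up to cyclic permutation. In
particular, an element is conjugate into the subgroup generated by part of a basis if and only
if its cyclically reduced form uses only those letters.

\subsection{Two lemmas common to both types}

Let $A=F\rtimes\Bn$ be $A(B_n)$ or $A(D_n)$. We call $f\in\Aut(F)$ \emph{weakly equivariant}
if
\[
f(\ga(w))\sim\ga(f(w))\qquad\text{for all }\ga\in\Bn,\ w\in F .
\]
Composing $f$ with an inner automorphism of $F$ does not affect this property.

Let $\ep$ be the involution of $A$ which inverts every $\be_i$, respectively every $\de_i$. It
preserves $F$ and induces $\al_i\mapsto\al_i^{-1}$ on $A/F=\Bn$. Let $\Aut_0(A)$ be the group
of those elements of $\Aut(A,F)$ which induce the identity on $\Bn$.

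\begin{lemma}\label{reduce}
The group $\Aut(A,F)$ is generated by $\Inn(A)$, $\ep$ and $\Aut_0(A)$. The restriction map
$\Aut_0(A)\to\Aut(F)$ is injective, and its image consists of weakly equivariant
automorphisms.
\end{lemma}

\begin{proof}
The theorem of Dyer and Grossman \cite{DG} states that, for $n\ge3$, the group $\Aut(\Bn)$ is
generated by the inner automorphisms and the involution $\al_i\mapsto\al_i^{-1}$. These are
induced by $\Inn(A)$ and $\ep$, whence the first assertion.

Let $\varphi\in\Aut_0(A)$ have restriction $f$, and write $\varphi(\ga)=k_\ga\ga$ with
$k_\ga\in F$. Then $f(\ga(w))=k_\ga\,\ga(f(w))\,k_\ga^{-1}$ for all $w\in F$, so $f$ is weakly
equivariant. If $f$ is the identity, the same equation puts $k_\ga$ in the centre of $F$. So
$k_\ga=1$, and $\varphi$ is the identity.
\end{proof}

The next lemma is a variant of the folklore fact that an automorphism of a free group is inner
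if it preserves the conjugacy class of every word of length at most two.

\begin{lemma}\label{common}
Let $f$ be an automorphism of the free group on $y_1,\dots,y_r$, where $r\ge3$, and let
$m\in\Z$. Suppose that $f(y_i)\sim y_i^m$ for all $i$, and that $f(y_i^{-1}y_j)$ is conjugate
into $\gen{y_i,y_j}$ for all $i<j$. Then $m=\pm1$, and there is an element $w$ such that
$f(y_i)=wy_i^mw^{-1}$ for all $i$.
\end{lemma}

\begin{proof}
Abelianising gives $m=\pm1$. After composing $f$ with an inner automorphism, we may write
$f(y_i)=w_iy_i^mw_i^{-1}$, where $w_1=1$ and each $w_i$ is a reduced word not ending in
$y_i^{\pm1}$. We first show that
\begin{equation}\label{pair}
w_i^{-1}w_j\in\gen{y_i,y_j}\qquad\text{for } i<j .
\end{equation}
Write $w_i^{-1}w_j=y_i^a\,p\,y_j^b$, where the reduced word $p$ neither begins with
$y_i^{\pm1}$ nor ends with $y_j^{\pm1}$. The word $y_i^{-m}p\,y_j^mp^{-1}$ is cyclically
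reduced and is conjugate to $f(y_i^{-1}y_j)$. So it uses only $y_i$ and $y_j$, which proves
(\ref{pair}).

Taking $i=1$ we get $w_j\in\gen{y_1,y_j}$, so each $w_j$ is empty or ends in $y_1^{\pm1}$.
Let $2\le i<j$. If $w_i\ne w_j$, then at least one of these words keeps its last letter when
their common prefix is removed. The reduced form of $w_i^{-1}w_j$ then involves $y_1$,
contrary to (\ref{pair}). Hence $w_2=\dots=w_r$. This common value $w$ lies in
$\gen{y_1,y_2}\cap\gen{y_1,y_3}=\gen{y_1}$, so it serves for $i=1$ as well.
\end{proof}

\subsection{The group $\Aut(A(B_n),F_n)$}

Let $H=\gen{u_1,u_2}$ and $c=u_1u_2$. The braid $\al_1^2$ fixes $c,u_3,\dots,u_n$ and sends
$u_1$ to $c^{-1}u_1c$. So it acts on $H$ by $h\mapsto c^{-1}hc$. The syllable argument which
follows is of the kind used in \cite[Lemma 4.4]{CP}; compare also \cite[Lemma 18]{DG}.

\begin{lemma}\label{syll}
Let $w\in F_n$ satisfy $\al_1^2(w)\sim w$. If $u_1$ and $u_2$ have different exponent sums in
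$w$, then $w$ is conjugate into $H$.
\end{lemma}

\begin{proof}
Suppose not. Then $w$ has a cyclically reduced form $h_1d_1\cdots h_kd_k$, $k\ge1$, with
nontrivial syllables $h_i\in H$ and $d_i\in\gen{u_3,\dots,u_n}$, and the finite set
$\{h_1,\dots,h_k\}$ depends only on the conjugacy class of $w$. As $\al_1^2(w)\sim w$,
conjugation by $c$ permutes this set. So each $h_i$ commutes with a nontrivial power of $c$,
and is therefore a power of $c$, since $c$ belongs to a basis of $H$. But then the two
exponent sums are equal.
\end{proof}

\begin{prop}\label{propB}
Let $n\ge3$. Every weakly equivariant automorphism $f$ of $F_n$ is inner.
\end{prop}

\begin{proof}
The matrix of $f$ on the abelianisation $\Z^n$ commutes with all permutation matrices. It is
therefore $mI+bJ$ with $m,b\in\Z$, where all entries of $J$ are $1$. Its determinant
$m^{n-1}(m+nb)$ is $\pm1$, and $n\ge3$, so $m=\pm1$ and $b=0$.

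For $h\in H$ we have $\al_1^2(f(h))\sim f(c^{-1}hc)\sim f(h)$. Since $f$ multiplies exponent
sums by $m$, Lemma \ref{syll} shows that each of $f(u_1)$, $f(u_2)$, $f(u_1^{-1}u_2)$ is
conjugate into $H$. By (\ref{trans}) and weak equivariance, each of $f(u_i)$, $f(u_j)$,
$f(u_i^{-1}u_j)$ is conjugate into $\gen{u_i,u_j}$ whenever $i<j$. Every index lies in at
least two such pairs, so the cyclically reduced form of $f(u_i)$ uses only $u_i$. That is,
$f(u_i)\sim u_i^m$.

By Lemma \ref{common} we may now assume that $f(u_i)=u_i^m$ for all $i$. As $\al_1$ fixes
$u_1u_2u_3$, it fixes the conjugacy class of $u_1^mu_2^mu_3^m$. This excludes $m=-1$, because
$\al_1(u_1^{-1}u_2^{-1}u_3^{-1})=u_2^{-2}u_1^{-1}u_2u_3^{-1}$ is cyclically reduced of
length $5$.
\end{proof}

\begin{thm}[Crisp--Paris]\label{thmB}
For $n\ge3$,
\[
\Aut(A(B_n),F_n)=\Inn(A(B_n))\rtimes\gen\ep ,
\]
and so $\Out(A(B_n),F_n)\cong C_2$.
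\end{thm}

\begin{proof}
By Lemma \ref{reduce} and Proposition \ref{propB}, an element of $\Aut_0(A(B_n))$ agrees with
conjugation by some $w\in F_n$ on $F_n$, and hence everywhere. So $\ep$ and the inner
automorphisms generate $\Aut(A(B_n),F_n)$. The involution $\ep$ is not inner, since it negates
the homomorphism to $\Z$ which sends every $\be_i$ to $1$.
\end{proof}

\subsection{The group $\Aut(A(D_n),F_{n-1})$}

The counterpart of Proposition \ref{propB} is as follows.

\begin{prop}\label{propD}
Let $n\ge4$. Every weakly equivariant automorphism $f$ of $F_{n-1}$ is conjugation by an
element of $K$.
\end{prop}

For $w\in F_{n-1}$, let $\lambda(w)$ be the number of letters other than $v_1^{\pm1}$ in the
cyclically reduced form of $w$ on the basis $v_1,\dots,v_{n-1}$. The following inequality is a
version, with $v_1$ given weight zero, of a familiar property of translation lengths in trees
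(see Culler and Morgan \cite{CM}).

\begin{lemma}\label{length}
For all $g,h\in F_{n-1}$ we have
$\max\{\lambda(gh),\lambda(g^{-1}h)\}\ge\lambda(g)+\lambda(h)$.
\end{lemma}

\begin{proof}
We may assume $g,h\ne1$. Conjugate $g$ and $h$ simultaneously so that $g$ is cyclically
reduced and, subject to this, $h$ is as short as possible. Let $s$ and $t$ be the first
letters of $g$ and $g^{-1}$; then $s\ne t$. Write $h=ph_0p^{-1}$ as a reduced word, with $h_0$
cyclically reduced.

Suppose $p\ne1$. Its first letter is neither $s$ nor $t$, for otherwise conjugation by that
letter would permute $g$ cyclically and shorten $h$. So $gph_0p^{-1}$ is cyclically reduced as
written.

Suppose $p=1$, and let $s'\ne t'$ be the first letters of $h$ and $h^{-1}$. The word $gh$ is
cyclically reduced as written unless $t=s'$ or $s=t'$. Either equality forces both $s\ne s'$
and $t\ne t'$, and then $g^{-1}h$ is cyclically reduced as written. In every case the
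inequality follows by counting letters.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propD}]
By (\ref{twist}), applying $\al_1^{\pm1}$ to a word only inserts letters $v_1^{\pm1}$. Hence
$\lambda(\al_1^{\pm1}(w))\le\lambda(w)$ for all $w$. Put $g=f(v_1)$ and $h=f(v_2)$. Then
\[
g^{\mp1}h=f(\al_1^{\pm1}(v_2))\sim\al_1^{\pm1}(h),
\]
so Lemma \ref{length} gives $\lambda(g)+\lambda(h)\le\lambda(h)$. Thus $\lambda(g)=0$, which
means that $f(v_1)\sim v_1^m$ for some $m\in\Z$.

By (\ref{trans}) we have $\ga_{ij}(v_1)=x_ix_j$, so weak equivariance gives
$f(x_ix_j)\sim(x_ix_j)^m$ for all $i<j$. The elements $v_i=x_1x_{i+1}$ and
$v_i^{-1}v_j=x_{i+1}x_{j+1}$ are of this form, and $n-1\ge3$, so Lemma \ref{common} applies.
Up to an inner automorphism of $F_{n-1}$, therefore, $f$ either fixes every $v_i$ or inverts
every $v_i$. The latter map is conjugation by $x_1$.
\end{proof}

\begin{thm}[Crisp--Paris]\label{thmD}
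For $n\ge4$,
\[
\Aut(A(D_n),F_{n-1})=
\begin{cases}
\Inn(A(D_n))\rtimes\gen{\ep,\tau}&\text{for $n$ even,}\\
\Inn(A(D_n))\rtimes\gen{\ep}&\text{for $n$ odd,}
\end{cases}
\]
and so $\Out(A(D_n),F_{n-1})$ is isomorphic to $C_2\times C_2$ or to $C_2$, respectively.
\end{thm}

\begin{proof}
Conjugation by an element of $K$ defines an element of $\Aut_0(A(D_n))$. By Lemma
\ref{reduce} and Proposition \ref{propD} there are no others. As
$K=F_{n-1}\cup F_{n-1}x_1$, the group $\Aut(A(D_n),F_{n-1})$ is generated by the inner
automorphisms and the commuting involutions $\ep$ and $\tau$. Neither $\ep$ nor $\ep\tau$ is
inner, since both negate the homomorphism to $\Z$ which sends every $\de_i$ to $1$. It remains
to verify the known fact that $\tau$ is inner precisely when $n$ is odd. Put
$z=x_1x_2\cdots x_n$, an element fixed by every braid.

Let $n$ be even. Then $z=v_1(v_2^{-1}v_3)\cdots(v_{n-2}^{-1}v_{n-1})$ lies in $F_{n-1}$. Any
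conjugate of $z$ in $A(D_n)$ is a conjugate in $F_{n-1}$, so has exponent sum $1$ in $v_1$.
In $\tau(z)$ this exponent sum is $-1$. Hence $\tau$ is not inner.

Let $n$ be odd. Put $\rho=\al_1\cdots\al_{n-1}$, and recall that the full twist $\rho^n$ is
central in $\Bn$ \cite{Chow}. We have $\rho(x_i)=x_{i+1}$ for $i<n$, and then $\rho(z)=z$
gives $\rho(x_n)=z^{-1}x_1z$. Therefore $\rho^n(x_i)=z^{-1}x_iz$ for all $i$, and $z\rho^n$
is central in $K\rtimes\Bn$. So $\tau$ is conjugation by
$x_1z\rho^n=x_2\cdots x_n\,\rho^n$, which lies in $A(D_n)$ because $n-1$ is even.
\end{proof}

\begin{thebibliography}{99}

\bibitem{All} D. Allcock, Braid pictures for Artin groups,
\emph{Trans. Amer. Math. Soc.} \textbf{354} (2002), 3455--3474.

\bibitem{Ar} E. Artin, Theorie der Z\"opfe,
\emph{Abh. Math. Sem. Univ. Hamburg} \textbf{4} (1925), 47--72.

\bibitem{BD} L. Bacardit and W. Dicks, Actions of the braid group, and new algebraic proofs of
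results of Dehornoy and Larue, arXiv:0705.0587.

\bibitem{CaPa} F. Castel and L. Paris, Endomorphisms of Artin groups of type $D$,
arXiv:2307.02880.

\bibitem{ChCr} R. Charney and J. Crisp, Automorphism groups of some affine and finite type
Artin groups, arXiv:math/0408412.

\bibitem{Chow} W.-L. Chow, On the algebraical braid group,
\emph{Ann. of Math.} \textbf{49} (1948), 654--658.

\bibitem{CP} J. Crisp and L. Paris, Artin groups of type $B$ and $D$, arXiv:math/0210438.

\bibitem{CM} M. Culler and J. W. Morgan, Group actions on $\mathbb R$-trees,
\emph{Proc. London Math. Soc.} \textbf{55} (1987), 571--604.

\bibitem{DG} J. L. Dyer and E. K. Grossman, The automorphism groups of the braid groups,
\emph{Amer. J. Math.} \textbf{103} (1981), 1151--1169.

\bibitem{PS} L. Paris and I. Soroko, Automorphisms of the Artin group of type $D_5$,
arXiv:2606.26082.

\bibitem{PV} B. Perron and J. P. Vannier, Groupe de monodromie g\'eom\'etrique des
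singularit\'es simples, \emph{Math. Ann.} \textbf{306} (1996), 231--245.

\bibitem{Sor} I. Soroko, Artin groups of types $F_4$ and $H_4$ are not commensurable with that
of type $D_4$, \emph{Topology Appl.} \textbf{300} (2021), 107770.

\end{thebibliography}

\paragraph{Note on Proposition \ref{propD}.}
The conclusion $f(v_1)\sim v_1^m$ is an instance of a known principle: an outer automorphism
of a free group which commutes with a one-edge Dehn twist preserves the conjugacy class of the
twisting subgroup. In general this rests on the parabolic orbit theorem of M.~Cohen and
M.~Lustig (\emph{Comment. Math. Helv.} \textbf{74} (1999), 179--200; see also C.~Horbez and
R.~Wade, arXiv:1901.07433, Section 2.3). That theory is not used here, its place being taken
by Lemma \ref{length}.

\end{document}
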